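# Optimal tradeoffs for small-depth Frege proofs

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the tradeoff between line size and number of lines for small-depth Frege refutations of the Tseitin formula on the $n\times n$ grid. If every line has depth $d$ and size $s$, then
$$\exp\Big(\Omega(n)\big/O\big(1+\tfrac1d\log s\big)^{d-1}\Big)$$
lines are necessary, for all $d$ and $s$. A matching upper bound holds from $s=n^2$ up to the point where larger lines stop helping. This sharpens the bounds $\exp(n/2^{O(d\sqrt{\log s})})$ of Pitassi, Ramakrishnan and Tan and $\exp(n/(\log s)^{O(d)})$ of Håstad and Risse.

We also prove a nearly optimal tradeoff for every connected graph, in terms of its treewidth. For bounded-degree expanders with $N$ edges, polynomial-size lines, and depth $o(\log N)$, it gives $\exp(N^{1-o(1)})$ lines.

## 1 Introduction

Superpolynomial lower bounds for constant-depth Frege proofs go back to Ajtai [Ajt94], and exponential ones to [PBI93, KPW95]. For larger depths, the main hard instance has been the Tseitin formula. Following work on expanders [PRST16], Håstad [Hås21] showed that its depth-$d$ refutations on the $n\times n$ grid have size $\exp(n^{\Omega(1/d)})$.

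Pitassi, Ramakrishnan and Tan [PRT21] found that much more is true when each line is small. They proved that lines of size $s$ force $\exp(n/2^{O(d\sqrt{\log s})})$ lines, and conjectured the bound $\exp(n/(\log s)^{O(d)})$. Håstad and Risse [HR25] proved this conjecture, and raised the bound on total size to $\exp(\widetilde\Omega(n^{1/d}))$. Theirs is the strongest tradeoff we know of. It loses a polylogarithmic factor for each unit of depth, so it does not determine the answer even for constant $d$, and it is trivial beyond depth $O(\log n/\log\log n)$.

**Our main result.** We remove these losses. Logarithms are to base 2, and throughout
$$\lambda=2+\frac{\log s}{d}.$$

**Theorem 1.** *For every Frege system there is a constant $C$ with the following property. Suppose a refutation of the Tseitin formula on the $n\times n$ grid or torus has $S$ lines, each of size at most $s$ and depth at most $d$. Then*
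$$\log S\ \ge\ \frac{n}{C^d\lambda^{d-1}}.$$
*Moreover, $\log S\ge n^{1/d}/C$ regardless of $s$.*

The quantity $\Theta(\lambda)^{d-1}$ is the number of bits whose parity a single line can compute [Ros18]. For $s=\mathrm{poly}(n)$, Theorem 1 gives $\exp(n^{1-o(1)})$ lines for every $d=o(\log n)$.

**Nearly truly exponential lower bounds.** Galesi, Itsykson, Riazanov and Sofronova [GIRS19] used grid minors to prove size lower bounds $\exp(w^{\Omega(1/d)})$ for graphs of treewidth $w$. On a graph with $N$ edges, a reduction to a grid minor cannot give more than $\exp(O(\sqrt N))$. Our proof needs no such reduction.

**Theorem 2.** *In the setting of Theorem 1, replace the grid by any connected graph of treewidth $w\ge2$. Then*
$$\log S\ \ge\ \frac{w}{(\log w)^C\,C^d\,(\lambda\log^2\lambda)^{d-1}}.$$

Cubic expanders therefore give 3-CNFs in $N$ variables that need $\exp(N/\mathrm{polylog}\,N)$ lines of polynomial size and constant depth.

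**Optimality.** Let $\mathscr F^+$ be Shoenfield's system, which is used in [PRT21], together with rules for rearranging disjunctions (Section 2.1).

**Theorem 3.** *Let $G$ be a connected graph of bounded degree and sufficiently large treewidth $w$. For all $d\ge1$ and $s\ge w^{3/2}$, its Tseitin formula has an $\mathscr F^+$-refutation with $S$ lines of size at most $s$ and depth at most $d$, where*
$$\log S\ \le\ 2^{O(d)}\,\frac{w}{\lambda^{d-1}}+O\big(\log(s|V(G)|)\big).$$

The grid has $w=\Theta(n)$. For $n^2\le s\le4^{dn^{1/d}}$ we have $\lambda\le4n^{1/d}$, so $\log s\le d\lambda\le2^{O(d)}n/\lambda^{d-1}$. In this range the least possible number of lines therefore satisfies
$$\log S=2^{\pm O(d)}\,n/\lambda^{d-1},$$
which is $\Theta(n/(\log s)^{d-1})$ for fixed $d$. For all larger $s$ it satisfies $\log S=2^{\pm O(d)}n^{1/d}$.

**A multi-switching lemma for butterfly networks.** Several ingredients come from earlier work. Deriving tradeoffs from multi-switching lemmas [IMP12, Hås14] is the idea of [PRT21]. Restrictions that turn edges into paths are from [PRST16, Hås21]. Switching a subformula at a time that depends on its size, and analyzing sequences of subformulas together, come from work on $\mathsf{AC}^0$ formulas [Ros18, Ros19, HMS23]. Our decoding argument is in the style of Razborov [Raz95].

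We add two things. First, the restrictions act on iterated butterfly networks. A step that keeps each edge alive with probability $1/K$ divides the width of the network by exactly $K$. The network is embedded in the target graph only once, so on the grid no loss accumulates over the steps.

Second, the decoder is shown one random *lane* of the surviving network. With the lane it can recognize locally consistent assignments and change the values of variables. The lane reveals nothing about the paths whose unlikely positions we charge for.

## 2 Definitions

### 2.1 Frege Systems

Formulas are built from variables and the constants $0,1$ using binary $\lor$ and $\neg$. The *size* of a formula is its number of leaves. Its *depth* $d(F)$ is the largest number of maximal runs of $\lor$ on a root-to-leaf path, so clauses have depth 1. In [PRT21] runs of negations are counted too, and our lower bounds hold a fortiori under that convention.

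The *disjuncts* of $F\lor F'$ are those of $F$ together with those of $F'$. Any other formula is its own only disjunct.

Our lower bounds apply to any finite set of sound rule schemes. A refutation derives $0$ from the initial clauses, and lines may be reused. Variables that do not occur in the clauses are replaced by $0$.

Shoenfield's system has the axiom $p\lor\neg p$, expansion $p\vdash q\lor p$, cut $p\lor q,\ \neg p\lor r\vdash q\lor r$, contraction, and associativity. The system $\mathscr F^+$ also has the rules $X\vdash Y$ and $X\lor t\vdash Y\lor t$ whenever $X\vdash Y$ is commutativity, contraction, or either direction of associativity. Shoenfield's system simulates these rules at the cost of an additive constant in depth and constant factors in $s$ and $S$.

### 2.2 Tseitin Contradictions

Let $G=(V,E)$ be a connected simple graph. We identify $z\in\mathbb Z_2^E$ with a set of edges, and write $\partial z\in\mathbb Z_2^V$ for its degree vector modulo 2. For a charge $\alpha\in\mathbb Z_2^V$ of odd weight, the Tseitin formula is the natural CNF for $\partial z=\alpha$. Every graph below carries an arbitrary fixed odd charge.

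A *point* is an assignment $z$ that violates exactly one vertex, called its *defect*. Adding a path that starts at the defect moves the defect to the other end. The points with a given defect form a nonempty affine space.

The following normalization is standard; see [Kra95].

**Lemma 2.1.** *A refutation with $S$ lines has $S\ge|V|$. It can be made to contain only $O(S^2)$ distinct subformulas, without increasing $S$, $s$ or $d$.*

*Proof.* Each vertex is the defect of some point, so a clause of each vertex is used. Hence $S\ge|V|$, and all clauses have width less than $S$.

Let $\mathcal A$ contain the constants, the subformulas of the clauses used, and, for each inference, the instances of the subformulas of its rule. Then $|\mathcal A|=O(S^2)$. Define $F^*$ for $F\in\mathcal A$ as follows. Variables and constants are unchanged. If the immediate subformulas of $F$ lie in $\mathcal A$, apply the top connective of $F$ to their images. Otherwise put $F^*=0$. This map fixes the initial clauses and preserves every inference, and all subformulas of the new lines lie in $\mathcal A^*$. ∎

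### 2.3 Embeddings and Restrictions

An *embedding* of $\Gamma$ in $\Gamma'$ maps each vertex $u$ to a vertex $\phi(u)$, and each edge $e=uv$ to a path $P_e$ from $\phi(u)$ to $\phi(v)$. Its *congestion* is the largest number of these paths through one vertex. A *restriction* over this embedding is an affine map
$$\rho(z)=x_0+\sum_e z_eP_e,\qquad\text{where }\ \partial x_0=\alpha'+\sum_u\alpha(u)\mathbf 1_{\phi(u)}.$$
Such an offset $x_0$ exists because both charges are odd. The map $\rho$ sends points with defect $o$ to points with defect $\phi(o)$.

## 3 Our Tseitin Instances and Restrictions

For $L\ge3$, the *$L$-blow-up* of a graph with oriented edges replaces each vertex $u$ by vertices $(u,\xi)$, $\xi\in\{0,1\}^L$. It replaces each edge $uv$ by a butterfly with $2^L$ *wires*. Wire $\xi$ runs from $(u,\xi)$ to $(v,\xi)$ through $L$ inner vertices. It shares the $i$th of them with the wire whose label differs from $\xi$ in bit $i$ only.

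To embed a graph randomly in its blow-up, let each vertex $u$ pick an independent uniform *address* $\xi_u$, and put $\phi(u)=(u,\xi_u)$. The path $P_{uv}$ starts on wire $\xi_u$, and at its $i$th inner vertex it sets bit $i$ to that of $\xi_v$. It contains each edge of its butterfly with probability $2^{-L}$. Choosing a uniformly random offset gives a random restriction.

A *network* is an iterated blow-up of a single edge. The copies of the two original endpoints are its *inputs* and *outputs*. They have degree 1, and all other vertices have degree 4. The *width* is the number of inputs.

For a power of two $K\ge64$, a *step of factor $K$* is a $(\log K-3)$-blow-up followed by a 3-blow-up. It multiplies the width by $K$ and path lengths by at most $4\log K$. Given parameters $m,K,K_*,T$, we define networks $\Gamma_0,\dots,\Gamma_J$, where $J=T+1$:

- $\Gamma_0$ arises from a single edge by a step of factor $m\ge2^{12}$.
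- $\Gamma_1,\dots,\Gamma_T$ arise by successive steps of factor $K$.
- $\Gamma_J$ arises by one more step, of factor $K_*$.

We call $j$ the *level* of $\Gamma_j$ and write $M_j$ for its width. The restrictions for all blow-ups are chosen independently.

The butterflies of the last 3-blow-up partition the edges of $\Gamma_j$ into *blocks*. Each block is connected and has 32 edges. Two blocks are *adjacent* if they share a vertex, so each has at most six neighbors. Distances between blocks refer to this adjacency.

Fix $j<j'$, and compose the restrictions between these levels to obtain $\rho$, $\phi$ and the paths $P_e$. Each vertex and edge of a later network lies over a unique vertex or edge of $\Gamma_j$. For a vertex or edge $x$ of $\Gamma_j$, let $\omega_x$ collect the addresses picked by the vertices over $x$ in these blow-ups. The $\omega_x$ are independent.

**Fact 3.1.**

1. *The vertex $\phi(u)$ is determined by $\omega_u$. For $e=uv$, the path $P_e$ is determined by $\omega_u,\omega_e,\omega_v$. It consists of edges over $e$, and contains each such edge with probability $M_j/M_{j'}$.*
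2. *Let $z$ be a fixed point with defect $o$. Conditioned on all the $\omega_x$, the image $\rho(z)$ is uniform among the points with defect $\phi(o)$.*

Part 1 follows by induction over the blow-ups. Part 2 holds because the last offset is uniform.

We now place networks inside the graphs of Theorems 1 and 2.

**Lemma 3.2.** *A network of width $M$ embeds in the $3M\times3M$ grid with congestion at most 4.*

*Proof.* By induction, the network consists of $M$ wires, labeled by bit strings, that pass through a sequence of layers. Each inner layer pairs the wires that differ in one fixed bit. Assign wires to rows in binary order, with bits from earlier blow-ups more significant.

Give $\delta$ columns to a layer that pairs rows at distance $\delta$. Put the vertex shared by rows $i$ and $i+\delta$ in row $i$, in column $i\bmod\delta$ of that layer. Route each edge along the row of its wire, joining it vertically to its endpoints. A grid vertex then lies on at most two horizontal and two vertical pieces.

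A blow-up performed when there are $M'$ wires of length $\ell'$ contributes at most $\ell'M/M'$ columns. The ratio $\ell'/M'$ starts at 1, and each blow-up multiplies it by $(L+1)2^{-L}\le1/2$. So $2M+2$ columns suffice, including the inputs and outputs. ∎

**Lemma 3.3.** *If $G$ has treewidth $w$, then every graph of maximum degree 4 with at most $w/\mathrm{polylog}\,w$ vertices embeds in $G$ with congestion $O(\log w)$.*

*Proof.* By [CC15, Theorem 1.1], $G$ has a topological minor $G'$ of maximum degree 3, with $O(w^4)$ vertices and treewidth $w'\ge w/\mathrm{polylog}\,w$. It suffices to embed in $G'$.

By [Ree97], $G'$ has a set $W$ of $\Omega(w')$ vertices such that any two subsets of $W$ of equal size are joined by that many disjoint paths. So every cut $(X,\overline X)$ has at least $|W\cap X|\,|W\setminus X|/|W|$ edges. By the flow-cut theorem for product demands [LR99], one can then send $1/|W|$ units of flow between all pairs in $W$ simultaneously, with edge congestion $O(\log|W|)$.

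Map the vertices injectively into $W$. Route each edge independently through a uniformly random vertex of $W$, along two paths sampled from the flow. Every edge of $G'$ has expected load $O(\log w)$. A Chernoff bound and a union bound over the $O(w^4)$ edges finish the proof. ∎

## 4 Consistency, Closures and Restrictions

Let $\Gamma$ be a network of width $M$, and put $B=M/128$. At level $j$ we write $B_j$.

A random embedding of the original single edge is a path with independent uniform endpoints, and it contains each edge with probability $1/M$. For an edge set $Q$ and an input $o$, let $\eta_Q(o)$ be the probability that this path meets $Q$, given that it starts at $o$. Then $\sum_o\eta_Q(o)\le|Q|$.

A component of $\Gamma-Q$ is *giant* if it contains more than half of the outputs. The component of $o$ contains at least a $1-\eta_Q(o)$ fraction of the outputs, so averaging gives the following.

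**Fact 4.1.** *If $\eta_Q(o)<1/2$, then $o$ lies in the giant component. If $|Q|\le M/32=4B$, the giant component exists and contains at least $31/32$ of the outputs and $15/16$ of the inputs.*

A *pattern* is a partial assignment to the edges, and its size is the size of its domain. A pattern with domain $Q$ is *consistent* if it extends to a point whose defect lies in the giant component of $\Gamma-Q$. Two patterns are *compatible* if their union is a consistent pattern.

The defect can be moved anywhere in the giant component without changing the values on $Q$. Hence a consistent pattern has a consistent extension to any larger domain of size at most $4B$. Subpatterns of consistent patterns are consistent. We use both facts freely.

**Definition 4.2 (Closure and shadow).** If $|Q|\le B$, the *closure* $\overline Q$ consists of $Q$ and the edge at each input $o$ with $\eta_Q(o)\ge1/4$. If $|Q|>B$, it consists of $Q$ and the edges at all inputs.

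Let $j\le j'$, and let $\pi'$ be a pattern at level $j'$ with domain $Q'$. Its *shadow* at level $j$ is the set of edges $e$ for which $P_e$ meets $\overline{Q'}$. A pattern $\pi$ at level $j$ *induces* $\pi'$ if its domain contains this shadow, and $\rho(z)$ extends $\pi'$ whenever $z$ extends $\pi$.

Closure is monotone. We always have $|\overline Q|\le129|Q|$, and $|\overline Q|\le5|Q|$ if $|Q|\le B$. The paths $P_e$ are edge-disjoint, so shadows obey the same bounds. Inducing is transitive.

**Lemma 4.3.** *If a consistent pattern $\pi$ of size at most $4B_j$ induces patterns $\pi_1,\pi_2$ at level $j'$, then they are compatible and each has size at most $B_{j'}$.*

*Proof.* Extend $\pi$ to a point $z$ whose defect is an input $o$ in the giant component. The edge at $o$ is not assigned by $\pi$, so the edge at $\phi(o)$ lies in neither closure. Thus both domains have size at most $B_{j'}$, and both have $\eta(\phi(o))<1/4$. By Fact 4.1, $\phi(o)$ lies in the giant component for their union. The point $\rho(z)$ shows that they are compatible. ∎

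## 5 Evaluations

We will associate a shallow decision tree with every subformula, as in the $k$-evaluations of [KPW95, PBI93]. The trees come from strategies that remember their queries while they evaluate a sequence of gates.

### 5.1 From a Refutation to a Layered Circuit

A *layered circuit* has gates at levels $0,\dots,J$. A gate at level $J$ is a function of at most $c$ edge variables of $\Gamma_J$. A gate at level $j<J$ is an OR of *children*, which are gates or negated gates at larger levels.

Each child of a gate has a *kind* $a\in\{1,2,\dots\}$. For fixed $j$ and $a$, all children of kind $a$ of gates at level $j$ lie at one level $j'$. For this pair $(j,a)$ we use three parameters:

- $q=M_j/M_{j'}$;
- $\ell$, the length of the paths $P_e$ from level $j$ to level $j'$;
- $k\ge1$, such that each gate at level $j$ has at most $2^k$ children of kind $a$.

Let $\theta$ be a large absolute constant, fixed in Section 6. The circuit is *admissible* if every gate has at most $2^{B_0}$ children and every pair $(j,a)$ that occurs satisfies
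$$(k+\ell)\,q\le\theta^{-2^a}\quad\text{if }j'<J,\qquad\qquad c\,q\le\theta^{-2^a}\quad\text{if }j'=J.\tag{1}$$

Let $K_0$ be a power of two that is large in terms of $\theta$. Take $\kappa\ge1$ and an integer $b\ge1$, and assume
$$K\ge K_0,\qquad K^b\ge K_0\kappa,\qquad K_*\ge K_0c,\qquad T=(d-1)b+\lfloor(\log s)/\kappa\rfloor.\tag{2}$$
Suppose $\Gamma_J$ embeds in $G$ with congestion at most $c$, and fix a restriction over this embedding. Take a refutation for $G$, normalized by Lemma 2.1.

Give variables and constants *weight* 1, and put $\|\neg F\|=\|F\|$. The weight of a disjunction is the total weight of its distinct disjuncts. Then $\|F\|\le s$. Define
$$\nu(F)=\Big\lfloor\frac{\log\|F\|}{\kappa}\Big\rfloor,\qquad j(F)=T-b\cdot\max\{d(F)-1,0\}-\nu(F)\ \ge\ 0.$$

Each distinct subformula $F$ receives a gate or negated gate $g_F$ at level at least $j(F)$. It also receives a *copy* at every smaller level. The copy is an OR with a single child of kind 1, namely the copy (or $g_F$ itself) at the next level. We define $g_F$ as follows.

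- A variable or constant becomes the level-$J$ gate given by the fixed restriction.
- $g_{\neg F}=\neg g_F$.
- A disjunction of depth 1 becomes the OR, at level $T$, of the gates of its disjuncts. These children have kind 1.
- A disjunction $F$ of larger depth becomes an OR at level $j(F)$, with one child for each distinct disjunct $F'$. The kind of this child is the $a\ge2$ for which
$$2^{a-2}-1\le\nu(F)-\nu(F')\le2^{a-1}-2.$$
The child is the gate or copy of $F'$ at level $j(F)+b_a$, where $b_a=b+2^{a-2}-1$. This level is at most $j(F')\le T$.

We check (1). For kind 1 the left side is at most $(1+4\log K)/K$ or $1/K_0$. A disjunct of kind $a\ge2$ has weight at least $\|F\|2^{-2^{a-1}\kappa}$, so we may take $k=2^{a-1}\kappa$. Also $q=K^{-b_a}$ and $\ell\le(4\log K)^{b_a}\le K^{b_a/2}$. Hence
$$(k+\ell)q\le2^{a-1}K_0^{-2^{a-2}}+K_0^{-2^{a-3}}\le\theta^{-2^a}.$$

### 5.2 The Evaluation Game

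At level $j$, a *strategy* plays against an *adversary*. They maintain a consistent pattern, initially empty, whose edges are called *known*. They follow a *script*, which is a fixed sequence of instructions of two types.

- **Eval$(g)$**, where $g$ is a gate or negated gate at level $j$. The strategy must output a bit.
- **Flip$(h)$**, where $h\ge1$ is an integer. The adversary reverses the values on a set $D$ of known edges, leaving the pattern consistent. No edge of $D$ may have been known when an earlier Flip$(h)$ with the same $h$ was issued.

In response to either instruction the strategy may query blocks. The adversary answers so that the pattern stays consistent. A query that would make more than $B_j$ edges known counts as asked, but it ends the play; we call this an *overflow*. Plays may be unfinished.

The *load* of a play is the number of instructions issued plus the sum of $h|D|$ over its flips.

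We define the strategies by downward induction on $j$. At level $J$, the strategy evaluates a gate by querying the blocks of its variables. It makes no queries after a flip.

At level $j<J$, the strategy runs one *machine* for each kind. It gives every instruction to each machine in turn, and answers their repeated queries from memory. On Eval$(g)$ it outputs the OR of their results, negated if $g$ is a negated gate.

The machine of kind $a$ keeps its own consistent pattern $\pi$, whose domain $Q$ is a union of blocks. It acts as the adversary in an *inner play* against a private copy of the level-$j'$ strategy, and it ensures that $\pi$ induces the inner pattern. It has two subroutines.

> **Serving an inner query.** The query enlarges the closure of the set of edges asked in the inner play. Scan the new edges $f$ of this closure in a fixed order. Whenever $f\in P_e$ for an edge $e$ not currently in $Q$, call $e$ a *trigger*, and query all blocks within distance 1 of the block of $e$. Finally, give the answer determined by $\pi$.
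>
> **Passing on a flip of $D\subseteq Q$ as Flip$(h)$.** Reverse $\pi$ on $D$. Query all blocks within distance 2 of a block that meets $D$. Then issue Flip$(h)$ in the inner play, reversing the known edges that lie in $\bigcup_{e\in D}P_e$, and serve the resulting queries.

When the machine receives Flip$(h)$ with the set $D$, it passes on the flip of $D\cap Q$ as Flip$(h+1)$.

A *rehearsal* of a child $g'$ issues Eval$(g')$ in the inner play and serves its queries. During a rehearsal the machine invents the answers to its own queries, subject only to keeping $\pi$ consistent. The rehearsal is *successful* if the inner output is 1, or if it overflows, meaning that a query would make $|Q|>B_j$.

> **Handling Eval$(g)$.** Repeat the following.
>
> 1. If no child of kind $a$ has a successful rehearsal, return 0.
> 2. Otherwise take the first such child, and carry out its first successful rehearsal in a fixed order.
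> 3. Put the queries of that rehearsal to the adversary. If the rehearsal overflowed, this ends the play. Otherwise let $D$ be the set of edges on which the true and invented answers differ. If $D=\varnothing$, return 1. If not, pass on the flip of $D$ as Flip$(1)$.

An execution of steps 2 and 3 is a *stage*. A stage without a trigger returns 1, so the loop terminates.

The inner play is legal. Its pattern is consistent by Lemma 4.3. Its flips obey the timing rule because an edge of $P_e$ cannot be known in it before $e\in Q$. If the inner strategy overflows, the closure contains all input edges, so the machine overflows too.

The level-$j$ strategy depends only on the restrictions between levels $j$ and $J$. We prove the following bound on it in Section 6.

**Theorem 5.1 (Multi-switching lemma).** *There is an absolute constant $A$ such that, for every admissible circuit, every level $j<J$, every script at that level, and every integer $p\ge1$,*
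$$\Pr\big[\text{some play of load at most }p\text{ asks at least }Ap\text{ edges}\big]\le2^{-p}.$$

The outputs of a strategy could depend on the history of the play, so we must check that they agree with each other. A *$\beta$-witness* for $g$ is the pattern held by the strategy at a moment when, in some play, Eval$(g)$ outputs $\beta$.

**Lemma 5.2.** *Let $g$ be a gate at level $j$.*

1. *If $j<J$, every 1-witness for $g$ induces a 1-witness for some child.*
2. *If $j<J$, no 0-witness for $g$ is compatible with a pattern of size at most $B_j$ that induces a 1-witness for a child.*
3. *No 0-witness for $g$ is compatible with a 1-witness for $g$.*

*Proof.* Part 1 is immediate from step 3. Part 3 is clear at level $J$, and at other levels it follows from parts 1 and 2. It remains to prove part 2, assuming part 3 at larger levels.

Suppose that a 0-witness $\pi_0$ is compatible with $\pi_1$, which induces a 1-witness for the child $g'$. Consider the moment when the machine responsible for $g'$ returned 0. Rehearse $g'$ from that moment, inventing answers that keep $\pi\cup\pi_0\cup\pi_1$ consistent. This is possible because the union has size at most $3B_j$.

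This rehearsal is unsuccessful, so it ends with inner output 0. The union now induces both a 0-witness and a 1-witness for $g'$. They are compatible by Lemma 4.3, contradicting part 3. ∎

### 5.3 Obtaining the Lower Bounds

**Lemma 5.3.** *Assume (2), and suppose $\Gamma_J$ embeds in $G$ with congestion at most $c$. If $G$ has a refutation with $S$ lines of size at most $s$ and depth at most $d$, then $m=O(c(c+\log S))$.*

*Proof.* Suppose that $m$ exceeds a large constant times $c(c+\log S)$. We have $J\le M_J\le c|V(G)|\le cS$, so the circuit of Section 5.1 has $O(cS^3)$ gates. In particular, it is admissible.

Apply Theorem 5.1 to each script that consists of a single Eval instruction, and take a union bound. We obtain restrictions under which every such play asks at most $t=O(c+\log S)$ edges. Fix these restrictions. The plays of Eval$(g)$ never overflow, so they form a decision tree. Call their final patterns the *branches* of $g$.

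A consistent pattern $\pi$ at level 0 *decides $g$ as $\beta$* if it induces a branch of $g$ with output $\beta$. It induces at most one branch of $g$. All the level-0 patterns that we construct have size $O(ct)\le B_0$. Any such pattern can be extended by at most $5t$ edges to decide a given gate: follow the tree, and extend consistently to the shadow at each query.

Say that $\pi$ *allows* $g$ if some consistent extension of $\pi$ decides $g$ as 1. We may assume that this extension adds at most $5t$ edges. We claim that for every OR gate $g$,
$$\pi\text{ allows }g\iff\pi\text{ allows some child of }g.\tag{3}$$

Suppose an extension decides $g$ as 1. By Lemma 5.2(1) and transitivity, it induces a 1-witness for a child. Extend it further to decide that child. By Lemmas 4.3 and 5.2(3), the value is 1.

Conversely, suppose an extension induces a branch $\pi'$ of a child, with output 1. Extend it by $O(t)$ edges so that it decides $g$ and also induces a pattern $\pi_1$ on the shadow of $\pi'$ at the level of $g$. Then $\pi_1$ induces $\pi'$. By Lemma 4.3, $\pi_1$ is compatible with the induced branch of $g$. By Lemma 5.2(2), that branch has output 1. This proves (3).

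Identify each formula $F$ with $g_F$. By (3), a pattern allows a formula exactly when it allows one of its disjuncts. If a pattern decides $F$, the value is 1 exactly when it allows $F$. Hence decided values respect both $\lor$ and $\neg$.

We now show by induction along the refutation that no consistent pattern decides a line as 0. If there is such a pattern, there is one of size at most $5t$.

Suppose the line is inferred by a rule. Extend the pattern to decide the $O(1)$ instances of subformulas of that rule. Since the rule is sound, some premise is decided as 0, contrary to the induction hypothesis.

Suppose the line is an initial clause at a vertex $v$. At most $2c$ of its literals are nonconstant, so we can extend the pattern to decide all its literals. They are all decided as 0. Extend the pattern to a point whose defect is an input that is not mapped to $v$. This is possible by Fact 4.1, because at most $c$ inputs are mapped to $v$. The image of this point in $G$ satisfies the constraint at $v$ but falsifies the clause, which is impossible.

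The empty pattern decides the last line as 0, a contradiction. ∎

In both proofs below, we take $m$ to be the largest power of two for which the embedding lemma applies. If no $m\ge2^{12}$ qualifies, the asserted bound on $\log S$ is less than 1 for large $C$.

*Proof of Theorem 1.* Take $c=4$, $K=K_0$, $K_*=4K_0$ and $\kappa=\lambda$. Let $b$ be least with $K_0^b\ge K_0\lambda$. Since $(\log s)/\kappa\le d$,
$$M_J=mK^TK_*\le m\,(K_0^2\lambda)^{d-1}K_0^d\cdot4K_0=m\,2^{O(d)}\lambda^{d-1}.$$
Lemma 3.2 permits $m=n/(2^{O(d)}\lambda^{d-1})$, and Lemma 5.3 gives the first claim.

We used $s$ only as an upper bound on weights. After Lemma 2.1, all weights are at most $O(S^2)^d$. So the first claim also holds with $O(\log S)$ in place of $\lambda$, and this gives the second claim. ∎

*Proof of Theorem 2.* Take $c=O(\log w)$ from Lemma 3.3. Take $\kappa=\lambda\log\lambda$, $b=1$, and the least $K$ and $K_*$ that satisfy (2). Then $T\le d-1+d/\log\lambda$. The number of vertices of $\Gamma_J$ is at most
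$$O(m\log m)\,(4K\log K)^T\,K_*\log K_*\ \le\ m\log m\cdot2^{O(d)}(\lambda\log^2\lambda)^{d-1}\,\mathrm{polylog}\,w.$$
Now apply Lemmas 3.3 and 5.3. ∎

## 6 The Multi-switching Lemma

A machine makes many queries only if it finds many triggers. We show that each trigger costs a factor $q$ in probability, while the induction hypothesis limits the number of places where triggers can occur. All constants hidden in this section are absolute and independent of $\theta$.

### 6.1 Lanes

The network $\Gamma=\Gamma_j$ is the 3-blow-up of a network $\Gamma^\circ$, whose edges correspond to the blocks of $\Gamma$. A *lane* is the image of $\Gamma^\circ$ under one of the embeddings of Section 3. The next lemma realizes a flip by adding cycles that leave the lane only near the flipped edges.

**Lemma 6.1.** *Let $Q$ be a union of blocks, and let $D$ be the set where two consistent patterns with domain $Q$ differ. For every lane there is an edge set $Z$ with $\partial Z=0$ and $Z\cap Q=D$, each of whose edges lies on the lane or in a block within distance 1 of a block meeting $D$.*

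*Proof.* Extend the two patterns to points with the same defect. Their sum has all degrees even and meets $Q$ in $D$. Let $X$ be the set of vertices of odd degree in $D$. It follows that every component of $\Gamma-Q$ contains an even number of vertices of $X$. Pair these vertices within components.

A vertex of $X$ has edges both in $Q$ and outside $Q$, so it lies over a vertex $u$ of $\Gamma^\circ$. It can be joined to the lane's copy of $u$ inside a block outside $Q$, and this block is adjacent to a block meeting $D$. Paired vertices lie over the same component of $\Gamma^\circ$ with the blocks of $Q$ deleted. So the corresponding lane vertices are joined by lane edges outside $Q$. Let $Z$ be the sum of $D$ and all these paths. ∎

We fix one such $Z$ for each choice of $Q$, $D$ and the lane.

### 6.2 Proof of Theorem 5.1

We use downward induction on $j$. Put $C_0=32\cdot7^3$ and $A=2C_0$. The *history* of a machine consists of everything it does during a play, including the whole of its last rehearsal.

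Every block queried in a history is within distance 3 of a block that contains a trigger or an edge flipped by the adversary. So in a play of load at most $p$, a machine with $\tau$ triggers queries at most $C_0(p+\tau)$ edges. Likewise, the strategy asks at most $C_0(p+\sum_a\tau_a)$ edges, where $\tau_a$ counts the triggers of machine $a$. If it asks $Ap$ edges, then $\tau_a\ge2^{-a}p$ for some $a$.

Fix $a$ and $\tau$ with $r:=2^a\tau\ge p$. Let $\mathcal E$ be the event that machine $a$ has exactly $\tau$ triggers in some play of load at most $p$. We will prove
$$\Pr[\mathcal E]\le2\cdot2^{-4r}.\tag{4}$$
Each $r$ arises from at most $r$ pairs $(a,\tau)$, and $\sum_{r\ge p}2r\,2^{-4r}\le2^{-p}$. So (4) implies the theorem. In a play as in $\mathcal E$, the machine queries at most $2C_0r$ edges and has at most $\tau+p\le2r$ stages.

**Step 1: The list is short.** The *list* is the sequence of edges $f$ that the machine scans while serving inner queries. It is at most 129 times as long as the number of edges asked in the inner play.

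Given the outer script, the inner script is determined by the child chosen in each stage and by $O(r)$ further bits, which record the outcomes of steps 1 and 3. So it belongs to a fixed family of $2^{O(kr)}$ scripts. An edge is flipped in step 3 at most once, and $h+1\le2h$. Hence the inner load is at most
$$(p+4r)+2C_0r\ell+2p\ell=O(\ell r).$$

If $j'<J$, apply the induction hypothesis to every script in the family, with a load bound that is a large constant times $(k+\ell)r$. Except with probability $2^{-4r}$, the list has length at most $R=O((k+\ell)r)$. If $j'=J$, the list always has length at most $R=O(cr)$. In both cases (1) gives
$$Rq\le O(r)\,\theta^{-2^a}.\tag{5}$$

Now fix the restrictions between levels $j'$ and $J$. This fixes the inner strategy. The restriction $\rho$ from level $j$ to level $j'$ remains random. Let $\mathcal E'$ be the event that some play as in $\mathcal E$ has a list of length at most $R$. For each outcome in $\mathcal E'$, fix the machine's history in one such play. It suffices to show that $\Pr[\mathcal E']\le2^{-4r}$.

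**Step 2: Realizing the history by points.** Independently of $\rho$, choose a random lane, a uniform input $o$ on the lane, and a uniform point $z$ with defect $o$. Let $Z_1,Z_2,\dots$ be the sets that Lemma 6.1 assigns to the successive flips passed on in the history. Call these choices *good* if:

- **(G1)** No endpoint of a trigger lies on the lane.
- **(G2)** Lane edges outside the final set $Q$ join $o$ to more than $M_j/16$ outputs.
- **(G3)** The point $z+\sum_iZ_i$ extends the machine's final pattern.

A vertex lies on the lane with probability at most $1/4$. The blocks of distinct triggers share no vertex, so the lane passes through them independently. Hence (G1) has probability at least $2^{-\tau}$.

Given the lane, (G2) has probability at least $15/16$. This is Fact 4.1 for $\Gamma^\circ$, which has width $M_j/8$ and loses at most $B_j/32$ edges.

Given the lane and an $o$ satisfying (G2), the defect $o$ lies in the giant component of $\Gamma-Q$, because the other components together contain at most $M_j/32$ outputs. So (G3) is a satisfiable system of $|Q|$ affine conditions on $z$, and it has probability at least $2^{-|Q|}$.

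Thus, for each outcome in $\mathcal E'$, the choices are good with probability at least $2^{-O(r)}$. Suppose they are good. Going backward through the history shows that
$$z+Z_1+\dots+Z_i\ \text{ extends }\pi\text{ at all times between flips }i\text{ and }i+1.\tag{6}$$

**Step 3: The decoder.** Number the edges in the order in which they enter $Q$. The *advice* for a history consists of:

- the $\tau$ positions in the list that produce triggers;
- the outcome of each execution of step 1;
- the set $I_0$ of numbers of edges flipped in step 3, and for each $h\ge1$ the set $I_h$ of numbers of edges of $Q$ flipped by the adversary's Flip$(h)$ instructions;
- if the last rehearsal overflows, the number of its stage and its child.

These sets determine all the flips. An edge in $I_0$ is flipped at the end of the rehearsal in which it enters $Q$. By the timing rule, an edge in $I_h$ is flipped at the first Flip$(h)$ after it enters $Q$, and at no later one.

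Since $\sum_{h\ge1}h|I_h|\le p$, the number of choices for $(I_h)_{h\ge1}$ is at most
$$4^p\prod_{h\ge1}(1+4^{-h})^{2C_0r}=2^{O(r)}.$$
If there is an overflow, then $B_0\le B_j<2C_0r$, so there are $2^{O(r)}$ choices for the last child. In total there are at most $2^{O(r)}\binom R\tau$ advice strings.

The decoder receives an advice string, the lane, $o$, and $y=\rho(z)$. It may *inspect* the variables $\omega_x$ of Fact 3.1, and it begins by inspecting those of all vertices and edges on the lane. It then imitates the machine. It keeps track of $Q$, $y$ and the inner play, but not of $\pi$. It aborts if an action is undefined or illegal.

> **Inner queries.** Answer according to $y$. Suppose the advice marks the list entry $f$, which lies over $e=uv$. Abort if any of $\omega_u,\omega_e,\omega_v$ has been inspected. Otherwise inspect them, and abort unless $f\in P_e$. Enlarge $Q$ as the machine would. *Accept* after the $\tau$th successful check.
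>
> **Flips.** Read $D$ from the advice and compute $Z$. Inspect the variables of the vertices and edges of $Z$, and add $\sum_{e\in Z}P_e$ to $y$. Enlarge $Q$ as the machine would. Issue the inner flip on the known edges where $y$ changed.
>
> **Choosing a child.** Unless the advice names the child, try the children of kind $a$ in order. For each one, run Eval on a copy of the inner play, with answers from $y$. Let $\Lambda$ be the set of inner edges known at the end. The child *passes* if this run is legal, it outputs 1, and $o$ is joined to more than $M_j/16$ outputs by lane edges $e\notin Q$ with $P_e\cap\Lambda=\varnothing$. Choose the first child that passes.

Choosing a child requires no new inspection, since the paths of the lane edges are already known.

**Claim 6.2.** *For every fixed advice string, the decoder accepts with probability at most $q^\tau$.*

*Proof.* Condition on the lane, on $o$, and on the variables inspected at the start. These include $\omega_o$. By Fact 3.1(2), the initial $y$ is independent of the remaining variables. So at every moment, the uninspected variables have their original product distribution, given everything the decoder has seen. By Fact 3.1(1), each check succeeds with conditional probability at most $q$. ∎

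**Claim 6.3.** *If $\mathcal E'$ holds and the choices are good, the decoder accepts the advice of the fixed history.*

*Proof.* We show by induction that the decoder follows the history. After $i$ flips it holds $y=\rho(z')$, where $z'=z+Z_1+\dots+Z_i$. By (6), its inner answers and inner flips are those of the machine.

Consider a trigger $e$. Its block is outside $Q$ when it is found. So this block shares no vertex with the block of an earlier trigger, or with a block within distance 1 of an earlier flip. By (G1), the endpoints of $e$ are also off the lane. By Lemma 6.1, its three variables are therefore uninspected, and the check succeeds.

It remains to check the choice of a child in a stage that does not overflow. By (6), $z'$ agrees with all the invented answers of this stage, so the true child gives output 1. Every edge whose path meets the resulting set $\Lambda$ lies in the final $Q$. By (G2), the true child passes.

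Suppose an earlier child passes, with inner known set $\Lambda$. We construct a successful rehearsal for it, contradicting the choice made in step 2.

The blocks that the machine queries while serving inner queries depend only on those queries, on $Q$, and on the embedding. Feed it the inner queries of the passing run. Let $Q'$ be its domain at the end, or just before it overflows. Let $Q''$ consist of the current $Q$ and the edges of $Q'$ whose paths meet $\Lambda$.

Because the child passes, $o$ is joined to more than $M_j/16$ outputs in $\Gamma-Q''$. So $o$ lies in the giant component, and $z'$ restricted to $Q''$ is consistent. Extend this pattern consistently to $Q'$, and use the extension for the invented answers.

The value of an inner edge depends only on the edge whose path contains it, if there is one. When the machine answers, that edge lies in $Q''$. So every inner answer agrees with $y$. The rehearsal follows the passing run until it outputs 1 or overflows, and in either case it is successful. ∎

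Combining Step 2, the two claims, and (5), we get
$$\Pr[\mathcal E']\le2^{O(r)}\binom R\tau q^\tau\le2^{O(r)}\Big(\frac{3Rq}{\tau}\Big)^\tau\le2^{O(r)}\big(O(2^a)\,\theta^{-2^a}\big)^\tau\le\big(O(1)/\theta\big)^r.$$
This is at most $2^{-4r}$ when $\theta$ is a large enough constant. We have proved (4), and hence Theorem 5.1. ∎

## 7 The Upper Bound

We prove Theorem 3. As in [GIRS19], we add up the vertex equations along a decomposition of $G$, and write parities as small-depth formulas. To keep the lines small, we split each cut into groups and branch on the parities of the groups.

Let $k=\lfloor(\log s)/(8d)\rfloor$. If $k\ge2$, put $H=d-1$. Otherwise put $H=0$ and $k=1$. In both cases $k^H\ge\lambda^{d-1}/2^{O(d)}$.

**Rearranging.** In $\mathscr F^+$, any part of a disjunction can be brought into the position $X$ of $X\lor t$, changed there, and returned. So from a disjunction we can derive any disjunction that contains all its disjuncts. This *weakening* takes polynomially many lines of linear size, and its depth is that of the conclusion. We keep $0$ as a disjunct of each derived clause, so the side formulas of cuts are never empty.

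**Parity symbols.** A *symbol* of height 0 is a variable or the constant $0$. For such a symbol $X$, put $X^1=X$ and $X^0=\neg X$. A symbol $X$ of height $h\ge1$ stands for the sum of $k$ symbols $X_1,\dots,X_k$ of height $h-1$. For $\xi\in\mathbb Z_2^k$ and $\beta\in\mathbb Z_2$, define
$$F_\xi=\bigvee_{i=1}^kX_i^{1-\xi_i},\qquad X^\beta=\bigvee_{\xi_1+\dots+\xi_k=\beta}\neg F_\xi.$$
The formula $X^\beta$ asserts that $X=\beta$. For $h\le H$, it has depth at most $h+1\le d$ and size at most $(k2^k)^h\le s^{1/4}$.

The following can be done in $\mathrm{poly}(s)$ lines of depth at most $d$:

1. derive the clauses of the defining equation $X=\sum_iX_i$;
2. derive $X^0\lor X^1$;
3. resolve on $X$, that is, derive $Y$ from $Y\lor X^0$ and $Y\lor X^1$.

For item 1, weaken the axioms $F_\xi\lor\neg F_\xi$. At height 0, items 2 and 3 are the axiom and the cut rule. At larger heights, item 2 follows from item 1 by resolving on $X_1,\dots,X_k$.

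For item 3, if $\xi\ne\xi'$ then $F_\xi\lor F_{\xi'}$ is a weakening of some $X_i^0\lor X_i^1$. Cutting these lines against the disjuncts of $X^1$ gives $Y\lor F_\xi$ for every $\xi$ of even weight. Cutting the results against the disjuncts of $X^0$ gives $Y$.

We can therefore simulate resolution over symbols, treating each symbol as a variable. The axiom $0\lor\neg0$ says that the symbol $0$ is false. Represent a linear equation by its clauses. If two equations together involve $r$ symbols, their sum can be derived in $2^{O(r)}\mathrm{poly}(s)$ lines.

**Summing the equations.** Since $G$ has bounded degree, $V$ can be split recursively into two parts, down to singletons, so that each set $U$ that arises has an edge boundary $\delta U$ of size $O(w)$ [Bie90].

Color the edges with $O(w)$ colors so that at each split $U=U_1\cup U_2$, the edges of $\delta U_1\cup\delta U_2$ have distinct colors. This can be done from the top down, by giving the edges between $U_1$ and $U_2$ distinct colors not used on $\delta U$. After adding unused colors, arrange the colors as the leaves of $O(1+w/k^H)$ complete $k$-ary trees of height $H$.

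For a color $I$, let $[U,I]$ be the edge of that color in $\delta U$, or $0$ if there is none. For an inner node $I$, let $[U,I]$ be the symbol for the sum of $[U,I']$ over the children $I'$ of $I$.

At every split, the equation
$$[U,I]=[U_1,I]+[U_2,I]$$
is immediate when $I$ is a color. For an inner node, it is the sum of the equations for its children and three defining equations, which together involve $O(k)$ symbols. In the same way, when $U$ is a singleton or $V$, we derive that $[U,I]$ equals the sum of its $O(1)$ variables.

Starting from the initial clauses and working upward, we now derive
$$\sum_{I\text{ a root}}[U,I]=\sum_{v\in U}\alpha(v)$$
for every $U$. For $U=V$ this yields $0=1$.

There are $\mathrm{poly}(s|V|)$ additions, each involving $O(k+w/k^H)$ symbols. Every line has size $O((k+w)s^{1/4})\le s$. The number of lines is $2^{O(w/k^H)}\mathrm{poly}(s|V|)$, as required. ∎

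## 8 Conclusion

For the grid and $s\ge n^2$, Theorems 1 and 3 determine the logarithm of the optimal number of lines up to a factor $2^{O(d)}$.

For general graphs of bounded degree, Theorems 2 and 3 leave a further gap of $\mathrm{polylog}(w)\cdot(\log\lambda)^{2(d-1)}$. The second factor comes from the lengths of the butterflies. The grid absorbs these lengths because their edges can be laid out locally, whereas Lemma 3.3 charges equally for every edge. We conjecture that Theorem 1 holds for every connected graph, with the treewidth in place of $n$.
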